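# The Hopf category of Frobenius algebras: a sharp antipode criterion and the connected components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Großkopf and Vercruysse proved that the universal (co)measurings between Frobenius algebras form a Hopf (op)category with bijective antipode. We replace the Frobenius hypothesis in their measuring theorem by a necessary and sufficient condition. We then determine, over any field, the connected components of the Hopf opcategory on all Frobenius algebras whose handle operator is semisimple, and those of the Hopf category on the symmetric ones. The algebras themselves need not be semisimple. Without the condition on the handle operator, both problems are undecidable.

## 1. Introduction

An Ω-algebra over a field $k$ is a vector space $A$ with operations $\omega_A:A^{\otimes r}\to A^{\otimes s}$, $\omega\in\Omega$. All Ω-algebras here are finite-dimensional. Let $\mathcal C_{BA}$ be the universal measuring coalgebra from $A$ to $B$, and $\mathcal A_{BA}$ the universal comeasuring algebra. Then $\mathcal C_{BA}$ is the finite dual of $\mathcal A_{BA}$ [AGV]. In particular, $\mathcal C_{BA}\ne0$ exactly when $\mathcal A_{BA}$ has a nonzero finite-dimensional module.

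### Previous results

The main theorem of [GV] says that for any class of Frobenius algebras $(A,\mu,\eta,\Delta,\nu)$, the $\mathcal C_{BA}$ form a Hopf category with bijective antipode. Dually, the $\mathcal A_{BA}$ form a Hopf opcategory. Hence "$\mathcal C_{BA}\neq0$" and "$\mathcal A_{BA}\neq0$" are equivalence relations, whose classes we call *components*.

That paper proves vanishing results for group and matrix algebras. It asks whether $\mathcal C_{BA}\ne0$ forces $A\cong B$ over a field extension (Question 1), and which Ω-algebras give Hopf categories (Question 3).

The strongest results I know on components come from quantum automorphism groups [Ba, Bi1]. They concern semisimple algebras.

- De Rijdt and Vander Vennet [DV] treat C\*-algebras with δ-forms, and Bichon [Bi2] treats matrix algebras.
- Mrozinski [M] proves non-vanishing of $\mathcal A_{BA}$ for complex semisimple algebras of dimension at least 4 on which $\mu\Delta$ and $\nu(1)$ are matching nonzero scalars.
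- Brannan, Elzinga, Harris and Yamashita [BEHY] obtain finite-dimensional modules for C\*-algebras of equal dimension with their canonical traces. This already implies a negative answer to Question 1 over $\mathbb C$.

### New results

The first theorem contains the main theorem of [GV] and answers Question 3.

**Theorem A.** *For any Ω and any class $\mathcal X$ of finite-dimensional Ω-algebras, the following are equivalent.*

1. *The semi-Hopf category $\mathcal C(\mathcal X)$ is Hopf.*
2. *It is Hopf with bijective antipode.*
3. *Every comeasuring between members of $\mathcal X$ with coefficients in some $M_d(\bar k)$ is an invertible matrix.*

The algebra $\mathcal A_{BA}$ is finitely generated and commutes with field extension. So the vanishing of $\mathcal A_{BA}$, or of $\mathcal C_{BA}$, can be tested over $\bar k$. We therefore take $k$ algebraically closed, of any characteristic, in Theorems B and C and in §§3–5.

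The *handle element* $w=\mu\Delta(1)$ of a Frobenius algebra is central, and $\mu\Delta$ is multiplication by $w$. Write $A=\prod_\lambda A_\lambda$ for the decomposition into generalized eigenspaces, and put
$$n_\lambda(A)=\dim A_\lambda,\qquad t_\lambda(A)=\nu(1_{A_\lambda}).$$
Call $A$ *tame* if $\mu\Delta$ is diagonalizable. All semisimple Frobenius algebras are tame. So are all finite-dimensional Hopf algebras with their integrals, including modular group algebras.

**Theorem B.** *Let $A,B$ be Frobenius algebras, with $A$ tame. Then $\mathcal A_{BA}\ne0$ if and only if $B$ is tame and, for all $\lambda$,*
$$t_\lambda(A)=t_\lambda(B),\qquad \min(n_\lambda(A),4)=\min(n_\lambda(B),4).$$
*In that case $\mathcal A_{BA}$ is the free product of the algebras $\mathcal A_{B_\lambda A_\lambda}$. If $n_\lambda(A)\le3$, then $A_\lambda\cong B_\lambda$. Otherwise the filtration by word length satisfies*
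$$\dim \operatorname{gr}_m\mathcal A_{B_\lambda A_\lambda}=h_m(n_\lambda(A))\,h_m(n_\lambda(B)),\qquad \sum_{m\ge0} h_m(n)z^m=\frac{1+z}{1-(n-2)z+z^2}.$$

**Theorem C.** *Let $A,B$ be symmetric Frobenius algebras, with $A$ tame. Then $\mathcal C_{BA}\neq0$ if and only if $\nu_A(1)=\nu_B(1)$ and the linear operators $\mu_A\Delta_A$ and $\mu_B\Delta_B$ are conjugate.*

Tameness can fail only through $w\ne0=w^2$ on the block $A_0$ (Lemma 3.1). In this remaining case no effective classification exists.

**Theorem D.** *For symmetric Frobenius $\mathbb Q$-algebras $A,B$ with $w^2=0$, given by structure constants, it is undecidable whether $\mathcal A_{BA}\ne0$, and undecidable whether $\mathcal C_{BA}\ne0$. For a suitable fixed finite Ω, it is also undecidable whether a two-element class of Ω-algebras satisfies the conditions of Theorem A.*

**Examples.** The group algebra $kG$ has $\nu(1)=1$ and $w=|G|$. So in every characteristic,
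$$\mathcal C_{kH,kG}\ne0\iff |G|=|H|.$$
For groups of order at least 4, $\mathcal A_{kH,kG}\ne0$ if and only if $|G|=|H|$ in $k$. This is the converse of the vanishing result in [GV].

A finite-dimensional Hopf algebra has Casimir element $\ell_{(1)}\otimes S(\ell_{(2)})$ for a left integral $\ell$, so $w=\varepsilon(\ell)$. If it is non-semisimple and $\operatorname{char}k=0$, then $w=0$, $\nu(1)=0$ by [LR], and its dimension is at least 4. Thus all such Hopf algebras lie in a single component of $\mathcal A$.

Symmetry cannot be dropped from Theorem C (Example 5.3). I do not determine the components of $\mathcal C$ for non-symmetric tame algebras.

## 2. The antipode criterion

Fix bases. For a matrix $u\in\operatorname{Hom}(A,B)\otimes Q$ over an algebra $Q$, let $u^{[m]}$ be the matrix with entries $u_{i_1j_1}\cdots u_{i_mj_m}$. Then $u$ is a *comeasuring over $Q$* if
$$\omega_B\,u^{[r]}=u^{[s]}\,\omega_A\qquad(\omega\in\Omega).\tag{1}$$
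The algebra $\mathcal A_{BA}$ is generated by the entries of a universal matrix $u_{BA}$ subject to (1). Its cocomposition is $\delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$.

**Lemma 2.1.** *Suppose a comeasuring $u$ over $Q$ has a matrix inverse $v$, either over $Q$ or over $Q^{op}$. Then $v$ is a comeasuring over $Q^{op}$.*

*Proof.* Formed in $Q^{op}$, the matrix $v^{[m]}$ has entries $v_{j_mi_m}\cdots v_{j_1i_1}$. Cancelling from the middle outwards shows that it is inverse to $u^{[m]}$ over $Q$, respectively over $Q^{op}$. Multiply (1) by these inverses. ∎

**Proof of Theorem A.** Invertibility of a matrix over a finite-dimensional algebra can be tested after extending scalars to $\bar k$ and factoring out the radical. Also, finitely many elements of $M_d(\bar k)$ generate a finite-dimensional $k$-algebra. So condition 3 says that every comeasuring over a finite-dimensional algebra is invertible.

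(1⇒3) A comeasuring $u$ over a finite-dimensional $Q$ is a coalgebra map $Q^*\to\mathcal C_{BA}$. Compose it with the antipode and with $\mathcal C_{AB}\to\operatorname{Hom}(B,A)$. This gives a matrix $v$ over $Q$, and the antipode identities give $uv=1$ and $vu=1$.

(3⇒2) By Lemma 2.1, inversion sends comeasurings over a finite-dimensional $Q$ to comeasurings over $Q^{op}$, naturally in $Q$. Every coalgebra is the union of its finite-dimensional subcoalgebras, so this defines a coalgebra map $S:\mathcal C_{BA}^{cop}\to\mathcal C_{AB}$.

The antipode identities are equalities of functionals on $\mathcal A_{AA}$ and $\mathcal A_{BB}$. On words of length $m$ they say that $u^{[m]}$ and $v^{[m]}$ are mutually inverse, which was shown in Lemma 2.1.

For bijectivity, let $X_{BA}$ be the affine algebraic set of comeasurings over $M_d(\bar k)$. Let $u^\Gamma$ denote the result of transposing each entry of $u$ in $M_d(\bar k)$. Then $D(u)=(u^{-1})^\Gamma$ defines injective morphisms
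$$X_{BA}\to X_{AB}\to X_{BA}.$$
By the Ax–Grothendieck theorem, an injective endomorphism of an affine algebraic set is surjective. So every $u\in X_{BA}$ has the form $(v^{-1})^\Gamma$, and is therefore invertible over $M_d(\bar k)^{op}$.

As in the first paragraph, every comeasuring over a finite-dimensional $Q$ is then invertible over $Q^{op}$. By Lemma 2.1, inversion is a bijection from comeasurings $A\to B$ over $Q$ to comeasurings $B\to A$ over $Q^{op}$. Hence $S$ is bijective.

(2⇒1) is trivial. ∎

The bijectivity step parallels Skryabin's result on finite duals of finitely generated Hopf algebras [Sk].

**Bilinear forms.** Suppose the comeasurings preserve nondegenerate bilinear forms with Gram matrices $G_A$, so that $u^{T}G_Bu=G_A$. Then $u$ is left invertible. Theorem A thus applies to any class of equal-dimensional spaces with a nondegenerate form and arbitrary further operations.

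If the inverse forms are also preserved, then $uG_A^{-1}u^T=G_B^{-1}$. In that case $u$ is invertible over both $Q$ and $Q^{op}$, for every $Q$ and without any condition on dimensions. By Lemma 2.1, $\mathcal A$ also has a bijective antipode, namely the anti-homomorphism
$$S(u_{AB})=G_A^{-1}u_{BA}^TG_B.\tag{2}$$
For Frobenius algebras, take the form $\nu\mu$ and its inverse $\Delta\eta$. This recovers both theorems of [GV].

## 3. Reduction to blocks

Write $\Delta(1)=e=e^1\otimes e^2$. Then $\Delta(a)=ae^1\otimes e^2$ and $e^1\nu(e^2a)=a$. A comeasuring of Frobenius algebras is therefore an algebra map $A\to B\otimes Q$ preserving $\nu$ and $e$. Let $\sigma$ be the Nakayama automorphism, defined by $\nu(ab)=\nu(b\sigma(a))$.

**Lemma 3.1.** *For $\lambda\neq0$, the algebra $A_\lambda$ is semisimple and $w=\lambda$ on it. On $A_0$ we have $w^2=0$.*

*Proof.* The scalar $\nu(wa)=\nu(e^2a\sigma(e^1))$ is the trace of $b\mapsto a\sigma(b)$. This map is nilpotent when $a$ lies in the radical $J$. So $\nu$ vanishes on the ideal $wJ$, whence $wJ=0$. Both claims follow, since $w-\lambda$ lies in the radical of $A_\lambda$. ∎

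A comeasuring intertwines the operators $\mu\Delta$, so it is block diagonal. A block diagonal matrix is a comeasuring exactly when each block is. Hence
$$\mathcal A_{BA}=\mathop{\ast}_\lambda\ \mathcal A_{B_\lambda A_\lambda};\tag{3}$$
see [Br] for the C\*-analogue. If exactly one of $A_\lambda,B_\lambda$ is zero, that factor is zero by the unit or counit relation.

The free product maps onto the tensor product. So it is nonzero, or has a nonzero finite-dimensional module, exactly when every factor has the same property.

If $\mathcal A_{BA}\ne0$, the unit and counit relations give $t_\lambda(A)=t_\lambda(B)$. Also, $u$ is invertible, so the two handle operators have the same minimal polynomial. In particular, $B$ is tame if $A$ is. It remains to study pairs with
$$w_A=\lambda 1_A,\qquad w_B=\lambda1_B,\qquad \nu_A(1)=\nu_B(1)=t.\tag{4}$$

**Lemma 3.2.** *If (4) holds and $\dim A=\dim B=n\le3$, then $A\cong B$.*

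*Proof.* If $\lambda\ne0$, both are $k^n$ with $\nu=1/\lambda$ on each primitive idempotent.

If $\lambda=0$, neither has a direct factor $k$. The only remaining Frobenius algebras of dimension at most 3 are $k[x]/(x^n)$ with $n=2,3$. After a change of generator, $\nu(x^{n-1})=1$ and $\nu(x^i)=0$ for $0<i<n-1$. So $t$ determines the structure. ∎

## 4. Proof of Theorem B

For $1\le j\le 2m-1$, define maps
$$c_j:A^{\otimes(m-1)}\to A^{\otimes m},\qquad d_j:A^{\otimes m}\to A^{\otimes(m-1)}$$
as follows:

- $c_{2i-1}$ inserts $1$ as the $i$-th factor, and $c_{2i}$ applies $\Delta$ to the $i$-th factor;
- $d_{2i-1}$ applies $\nu$ to the $i$-th factor, and $d_{2i}$ multiplies factors $i$ and $i+1$.

The Frobenius axioms give the familiar Temperley–Lieb relations: $d_ic_{i\pm1}=\mathrm{id}$ and, for $j\ge i+2$,
$$c_jc_i=c_ic_{j-2},\qquad d_id_j=d_{j-2}d_i,\qquad d_ic_j=c_{j-2}d_i,\qquad d_jc_i=c_id_{j-2}.\tag{5}$$
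Under (4), $d_jc_j$ is the scalar $t$ for odd $j$ and the scalar $\lambda$ for even $j$.

### 4.1 The relations among the $c_j$

In this subsection $A$ is any Frobenius algebra, of dimension $n$. Let $I_j\subset A^{\otimes m}$ be the sum of the images of $c_1,\dots,c_j$, with $I_j=0$ for $j\le0$. Put
$$E_m=A^{\otimes m}/I_{2m-1},\qquad F_m=A^{\otimes(m+1)}/I_{2m}.$$
Thus $E_0=k$ and $F_0=A$. Each $F_m$ is a right $A$-module through its last factor. Such spaces occur in the generalized preprojective algebras of [PT].

The maps $c_{2m+1}$ and $c_{2m+2}$ induce exact sequences
$$E_m\xrightarrow{\alpha_m}F_m\to E_{m+1}\to0,\qquad F_m\xrightarrow{\beta_m}E_{m+1}\otimes A\to F_{m+1}\to0.\tag{6}$$
Here $\beta_m(y)=\overline{ye^1}\otimes e^2$, where the bar denotes the class in $E_{m+1}$. Consequently
$$(\mathrm{id}\otimes\nu(\,\cdot\,a))\,\beta_m(y)=\overline{ya}\qquad(a\in A).\tag{7}$$

**Lemma 4.1.** *If $n\ge4$, all $\alpha_m$ and $\beta_m$ are injective, and $\dim E_m=h_m(n)$.*

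*Proof.* First, $\ker\nu$ contains a unit. Otherwise this hyperplane would be an irreducible component of the hypersurface of non-units. It would then be stable under left multiplication by the connected group $A^\times$. So it would be a nonzero left ideal, contradicting nondegeneracy.

Call $s\in A\setminus k1$ *good* if $\nu(x)=\nu(sx)=0$ for some unit $x$. Good elements exist because $n-1\ge2$. Given such $s$ and $x$, the inequality $n-2\geq2$ provides $s'\notin k1$ with
$$\nu(xs')=\nu(sxs')=0.$$
This $s'$ is again good, as witnessed by the unit $\sigma(x)$.

We prove the following statement by induction on $m$.

> $(P_m)$ If $s$ is good and $z,z'\in E_m$ satisfy $\alpha_m(z)s+\alpha_m(z')=0$, then $z=z'=0$.

$(P_0)$ holds because $s\notin k1$. Assume $(P_m)$, and let $z,z'\in E_{m+1}$ satisfy the hypothesis of $(P_{m+1})$. By (6),
$$z\otimes s+z'\otimes1=\beta_m(y)$$
for some $y\in F_m$. Choose $x,s'$ as above, and apply (7) with $a=x$ and $a=xs'$. This gives $\overline{yx}=\overline{yxs'}=0$. So $yx=\alpha_m(v)$ and $\alpha_m(v)s'=\alpha_m(v')$ for some $v,v'\in E_m$. By $(P_m)$, $v=0$. Since $x$ is a unit, $y=0$, and hence $z=z'=0$.

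Taking $z=0$ in $(P_m)$ shows that $\alpha_m$ is injective. If $\beta_m(y)=0$, then $y$ and $ys$ lie in the image of $\alpha_m$ by (7), so $y=0$ by $(P_m)$.

Finally, (6) now gives
$$\dim E_{m+2}=(n-2)\dim E_{m+1}-\dim E_m,$$
with initial values $1$ and $n-1$. ∎

**Lemma 4.2.** *If $n\ge4$, every relation $\sum_jc_jx_j=0$ in $A^{\otimes m}$ is a sum of relations $c_j(c_iy)-c_i(c_{j-2}y)=0$ with $j\ge i+2$.*

*Proof.* Let $j$ be maximal with $x_j\neq0$. The map
$$A^{\otimes(m-1)}/I_{j-2}\to A^{\otimes m}/I_{j-1}$$
induced by $c_j$ is $\alpha_r\otimes\mathrm{id}$ if $j=2r+1$, and $\beta_r\otimes \mathrm{id}$ if $j=2r+2$. It is injective, so $x_j=\sum_{i\le j-2}c_iy_i$. Subtract the corresponding relations and induct on $j$. ∎

### 4.2 The associated graded space

Give $B^*$ the transposed Frobenius structure, so that its maps $c_j$ are the transposes of the maps $d_j$ of $B$.

**Proposition 4.3.** *If (4) holds and $\dim A,\dim B\ge4$, then*
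$$\operatorname{gr}_m\mathcal A_{BA}\cong E_m(A)\otimes E_m(B^*).$$
*In particular $\mathcal A_{BA}\ne0$.*

*Proof.* Let $T_m=\operatorname{Hom}(B^{\otimes m},A^{\otimes m})$. The tensor algebra $\bigoplus_m T_m$ maps onto $\mathcal A_{BA}$ by $f\mapsto\operatorname{tr}(fu^{[m]})$. By (1), the kernel is $\sum_m R_m$, where $R_0=0$ and $R_m\subset T_m\oplus T_{m-1}$ is spanned by the elements
$$[c_j,g]=c_jg-gc_j,\qquad [h,d_j]=hd_j-d_jh.$$
Here $g:B^{\otimes m}\to A^{\otimes(m-1)}$ and $h:B^{\otimes(m-1)}\to A^{\otimes m}$ are arbitrary linear maps. We claim that
$$R_m\cap T_{m-1}\subset R_{m-1}.\tag{8}$$

For linear maps $\varphi:X\to M$ and $\psi:Y\to N$, the kernel of
$$(X\otimes N)\oplus(M\otimes Y)\to M\otimes N$$
is spanned by $\ker\varphi\otimes N$, $M\otimes\ker\psi$, and the pairs $(x\otimes\psi y,-\varphi x\otimes y)$. Apply this with $\varphi=\sum c_j$ for $A$ and $\psi=\sum c_j$ for $B^*$. By Lemma 4.2, $R_m\cap T_{m-1}$ is spanned by elements of the following three types. Congruences are modulo $R_{m-1}$.

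(i) For $j\ge i+2$ and $g:B^{\otimes m}\to A^{\otimes(m-2)}$,
$$[c_j,c_ig]-[c_i,c_{j-2}g]=c_{j-2}gc_i-c_igc_j\equiv g(c_ic_{j-2}-c_jc_i)=0.$$

(ii) For $j\ge i+2$ and $h:B^{\otimes(m-2)}\to A^{\otimes m}$,
$$[hd_i,d_j]-[hd_{j-2},d_i]=d_ihd_{j-2}-d_jhd_i\equiv(d_{j-2}d_i-d_id_j)h=0.$$

(iii) For any $i,j$ and $f\in T_{m-1}$,
$$[c_j,fd_i]-[c_jf,d_i]=d_ic_jf-fd_ic_j.$$
If $|i-j|\le1$, then $d_ic_j$ is the same scalar for $A$ and $B$, so this element is zero. Otherwise $d_ic_j=c_{j'}d_{i'}$ by (5), and
$$c_{j'}d_{i'}f\equiv d_{i'}fc_{j'}\equiv fc_{j'}d_{i'}.$$

This proves (8). Descending induction on the top degree gives
$$\Big(\sum_r R_r\Big)\cap T_{\le m}=R_0+\dots+R_m.$$
So $\operatorname{gr}_m\mathcal A_{BA}$ is $T_m$ modulo the span of all $c_jg$ and $hd_j$, as asserted. ∎

### 4.3 End of the proof

Sufficiency in Theorem B and the structural statements follow from (3), Lemma 3.2, Lemma 4.1 and Proposition 4.3.

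For necessity, only the dimension condition for a pair of nonzero blocks $A,B$ remains. Let $Q=\mathcal A_{BA}\ne0$. The maps $u^{[m]}:A^{\otimes m}\otimes Q\to B^{\otimes m}\otimes Q$ are isomorphisms intertwining the $c_j$. So each of the following properties holds for $A$ exactly when it holds for $B$.

- $E_1=0$. This holds exactly for $n=1$.
- $F_1=0$. For $n\ge2$, the map $\beta_0$ is injective by (7), so $\dim F_1=n(n-2)$. Thus this holds exactly for $n\le 2$.
- All $\alpha_m,\beta_m$ are injective. This holds for $n\geq4$. It fails for $n=3$, where the recursion would give $\dim E_3=-1$.

These properties determine $\min(n,4)$. ∎

## 5. Proof of Theorem C

An invertible comeasuring over a nonzero finite-dimensional algebra forces $n_\lambda(A)=n_\lambda(B)$. Together with §3, this proves necessity.

For sufficiency, symmetry gives $\lambda t_\lambda=\nu(w1_{A_\lambda})=n_\lambda$ in $k$. So the hypotheses imply $t_\lambda(A)=t_\lambda(B)$, first for $\lambda\neq0$ and then for $\lambda=0$. By (3), we may assume (4) with $\dim A=\dim B=n$.

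**The case $\lambda\ne0$.** We use the standard error-basis construction (compare [BEHY]). The algebra $A$ is a product of algebras $M_d(k)$ with $\nu=(d/\lambda)\operatorname{tr}$. In particular $d\ne0$ in $k$.

Let $U_g$, $g\in G=(\mathbb Z/d)^2$, be the basis of clock-and-shift matrices. Give $kG$ the form $\nu(g)=(d^2/\lambda)\delta_{g,1}$. The algebra map
$$M_d(k)\to kG\otimes M_d(k),\qquad U_g\mapsto g\otimes U_g,$$
preserves $\nu$ and the Casimir element $(\lambda/d^2)\sum_g U_g\otimes U_g^{-1}$. So it is a comeasuring.

Now $kG\cong k^{d^2}$ with all weights $1/\lambda$. Take products of the algebras and tensor products of the coefficient algebras. This shows that both $A$ and $B$ lie in the $\mathcal C$-component of $k^n$ with weights $1/\lambda$.

**The case $\lambda=0$.** Now $n=0$ in $k$, so $\operatorname{char}k=p>0$. By Lemma 3.2 we may assume $n\ge4$. We will show that $\mathcal A_{BA}$ is a finitely generated module over the comeasuring algebra of two isometric bilinear spaces.

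### 5.1 A four-dimensional model

Let $\Lambda$ be the exterior algebra on $x,y$, with
$$\nu(1)=t,\qquad \nu(x)=\nu(y)=0,\qquad\nu(xy)=1.$$
Its Casimir element is
$$e=1\otimes xy+xy\otimes1-t\,xy\otimes xy+y\otimes x-x\otimes y,$$
so $w=0$. Put $H=\mathcal A_{\Lambda\Lambda}$. In the basis $1,x,y,xy$, let $g$ be the $2\times2$ block of the universal matrix indexed by $x,y$.

**Lemma 5.1.** *For every sufficiently large power $q$ of $p$, the matrix $(g_{ij}^q)$ defines a Hopf algebra embedding $\mathcal O:=\mathcal O(SL_2)\to H$. Moreover, $H$ is a finitely generated right $\mathcal O$-module.*

*Proof.* Let $|\cdot|$ denote parity. For homogeneous $a,b\in\Lambda$,
$$a\otimes b+(-1)^{|a||b|}b\otimes a=ab\otimes1+1\otimes ab+\Delta\big(\nu(a)b+\nu(b)a-t\,ab-\nu(ab)1\big).$$
This is checked on basis elements, using $\Delta(xy)=xy\otimes xy$ and $\Delta(v)=v\otimes xy+xy\otimes v$ for $v=x,y$.

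So the signed flip is built from the Frobenius operations, and it commutes with $u^{[2]}$. Explicitly,
$$u_{ij}u_{i'j'}=(-1)^{|i||i'|+|j||j'|}u_{i'j'}u_{ij}.\tag{9}$$
If $p=2$, then $H$ is commutative. If $p\ne2$, the entries with $|i|\neq|j|$ square to zero and generate a nilpotent ideal, and the other entries commute with each other. In both cases, $H$ is commutative modulo a nilpotent ideal.

The characters of $H$ are the Frobenius automorphisms of $\Lambda$. These preserve $\operatorname{rad}\Lambda\cap\ker\nu=\langle x,y\rangle$, and they form the group $SL_2(k)$. So all characters factor through the natural surjection $\pi:H\to\mathcal O(SL_2)$. By the Nullstellensatz, every element of $\ker\pi$ is nilpotent.

Choose $q$ so that $(\det g-1)^q=0$, and $(u_{ij}-\delta_{ij})^q=0$ for all entries outside $g$. By (9), the summands of $\delta(g_{ij})=\sum_lu_{il}\otimes u_{lj}$ commute. Hence
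$$\delta(g_{ij}^q)=\sum_l g_{il}^q\otimes g_{lj}^q,\qquad \det(g_{ij}^q)=1.$$
This gives a Hopf algebra map $\mathcal O\to H$. It is injective because its composite with $\pi$ is pullback along a Frobenius morphism.

By (9), $H$ is spanned by ordered monomials with the entries of $g$ placed last. The monomials with all exponents below $q$ generate $H$ as a right $\mathcal O$-module. ∎

Let $L$ be the two-dimensional $H$-comodule with matrix $(g_{ij}^q)$. It is simple, since $SL_2(k)$ acts irreducibly on it. It has a colinear symplectic form $b$, whose inverse form $b^\vee:k\to L\otimes L$ satisfies $b\,b^\vee=-2$.

### 5.2 Transport to $A$ and $B$

By Proposition 4.3, $\mathcal A_{YX}\neq0$ for all $X,Y\in\{A,B,\Lambda\}$. We use the following theorem of Schauenburg, in the form [Bi3, Theorem 2.12]. In a Hopf opcategory whose Hom-algebras are all nonzero, the cotensor product
$$N\longmapsto N_X:=N\,\square_H\,\mathcal A_{\Lambda X}$$
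is a linear monoidal equivalence from $H$-comodules to $\mathcal A_{XX}$-comodules. It preserves finite-dimensionality, since it preserves duals.

Cocomposition gives matrices $u^N_{YX}:N_X\to N_Y\otimes\mathcal A_{YX}$. They are natural in $N$ and multiplicative on tensor products. The universal comeasuring $X\to\Lambda\otimes\mathcal A_{\Lambda X}$ is a morphism of Frobenius algebras $X\to\Lambda_X$, hence an isomorphism. It identifies $u^\Lambda_{YX}$ with $u_{YX}$.

**Lemma 5.2.** *For suitable $q$, the bilinear spaces $(L_A,b_A)$ and $(L_B,b_B)$ are isometric.*

*Proof. Dimensions.* In $V=\Lambda^{\otimes m}$, let $I=\sum_j\operatorname{im}c_j$ and $K=\bigcap_j\ker d_j$. The composition factors of $I$ and of $V/K$ occur in $\Lambda^{\otimes(m-1)}$. Any others occur in $K/(K\cap I)$.

Every linear endomorphism of $K/(K\cap I)$ is induced by some $\phi:V\to K$ with $\phi(I)=0$. By Proposition 4.3, the functional $f\mapsto\operatorname{tr}(f\phi)$ on $T_m$ factors through $\operatorname{gr}_mH$. So $\phi$ is the action on $V$ of an element of $H^*$. Hence $K/(K\cap I)$ is simple or zero.

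Therefore $k,\Lambda,\dots,\Lambda^{\otimes m}$ together have at most $m+1$ distinct composition factors. Their classes in the Grothendieck group are linearly independent, since their characters on the diagonal torus of $SL_2$ are $(2+z+z^{-1})^i$.

Every simple comodule occurs in some $\Lambda^{\otimes m}$. So $[L]=P([\Lambda])$ for a polynomial $P$ with rational coefficients. It follows that
$$\dim L_A=P(n)=\dim L_B.$$

*Symmetry.* Since $A$ is symmetric, (2) gives $S^2=\mathrm{id}$ on $\mathcal A_{AA}$. Let $G$ be the Gram matrix of $b_A$. The formula $S(u^L_{AA})=G^{-1}(u^L_{AA})^TG$ shows that $S^2$ conjugates $u^L_{AA}$ by $G^{-1}G^T$. As $L_A$ is simple, Schur's lemma gives $G^T=\epsilon_AG$ with $\epsilon_A=\pm1$.

The relation $b_Ab_A^\vee=-2$ reads $\epsilon_A\dim L_A=-2$ in $k$, and likewise for $B$. If $p\ne2$, the two signs therefore agree. The forms are then isometric, because $k$ is algebraically closed.

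*Characteristic 2.* Let $L'$ be the comodule defined with $2q$ in place of $q$. If $v_1,v_2$ is the standard basis of $L$, the vectors $v_i\otimes v_i$ identify $L'$ with $\ker b/\operatorname{im}b^\vee$. Its form is induced by $b\circ(\mathrm{id}\otimes b\otimes\mathrm{id})$.

The same description therefore holds for $L'_A$. Since $b_A$ is symmetric, it identifies $L_A\otimes L_A$ with $\operatorname{End}(L_A)$ in such a way that $L_A'$ becomes the traceless matrices modulo scalars, with form $\operatorname{tr}(XY)$. This form is alternating, because $\operatorname{tr}(X^2)=(\operatorname{tr}X)^2=0$.

So $L'_A$ and $L'_B$ are symplectic spaces of the same dimension. Replace $q$ by $2q$. ∎

### 5.3 A finite-dimensional module

Let $\mathcal B_{YX}$ be the universal comeasuring algebra from $(L_X,b_X,b_X^\vee)$ to $(L_Y,b_Y,b_Y^\vee)$. By §2, $\mathcal B$ is a Hopf opcategory with bijective antipode. The matrices $u^L_{YX}$ define algebra maps $\iota:\mathcal B_{YX}\to\mathcal A_{YX}$, compatible with cocomposition, counit and $S^{\pm1}$.

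The relations of $\mathcal B_{\Lambda\Lambda}$ say exactly that its four generators commute and have determinant 1. So $\mathcal B_{\Lambda\Lambda}=\mathcal O$. The isometry of Lemma 5.2 gives a character $\chi:\mathcal B_{BA}\to k$.

*Step 1: $\mathcal A_{BA}=W\,\iota(\mathcal B_{BA})$ for a finite-dimensional subspace $W$.*

By Lemma 5.1, $H=C\mathcal O$ for a finite-dimensional subcomodule $C\subset H$. Every finite-dimensional comodule embeds in a finite sum of copies of $H$. It is therefore a subquotient of a finite sum of comodules $C\otimes L^{\otimes m}$.

Apply this to each $\Lambda^{\otimes r}$. By exactness, naturality and multiplicativity, the entries of $u_{BA}^{[r]}$ lie in $W\iota(\mathcal B_{BA})$, where $W$ is the span of the entries of $u^C_{BA}$.

*Step 2: some $\mathcal A_{BA}$-module contains a vector $\phi\neq0$ on which $\mathcal B_{BA}$ acts by $\chi$.*

Consider the nonzero left $\mathcal O$-module
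$$N=\mathcal A_{\Lambda B}\otimes k_\chi\otimes\mathcal A_{A\Lambda},$$
with action through $\mathcal B_{\Lambda\Lambda}\to\mathcal B_{\Lambda B}\otimes\mathcal B_{BA}\otimes\mathcal B_{A\Lambda}$. Put $M=H\otimes_{\mathcal O}N$.

We claim that $M\neq0$. Since $\mathcal O$ is commutative and noetherian, $N^*$ contains a copy of $\mathcal O/\mathfrak p$ for some prime $\mathfrak p$. The $\mathcal O$-module $H$ is finitely generated and faithful, so $H\otimes_{\mathcal O}\operatorname{Frac}(\mathcal O/\mathfrak p)\ne0$ by Nakayama's lemma. Clearing denominators gives a nonzero module map $H\to\mathcal O/\mathfrak p$. Hence $M^*=\operatorname{Hom}_{\mathcal O}(H,N^*)\ne0$.

Thus the $\mathcal O$-linear map $\phi:N\to M$, $z\mapsto1\otimes z$, is nonzero. Make $\operatorname{Hom}_k(\mathcal A_{\Lambda B}\otimes\mathcal A_{A\Lambda},M)$ a left $\mathcal A_{BA}$-module by
$$(hf)(a\otimes a')=h_{(2)}\,f\big(S^{-1}(h_{(1)})a\otimes S(h_{(3)})a'\big),$$
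where the cocomposition takes values in $\mathcal A_{B\Lambda}\otimes H\otimes\mathcal A_{\Lambda A}$. For $h\in\mathcal B_{BA}$, the $\mathcal O$-linearity of $\phi$ and the antipode identities give
$$(h\phi)(a\otimes a')=\chi(h_{(3)})\,\phi\big(h_{(2)}S^{-1}(h_{(1)})a\otimes h_{(4)}S(h_{(5)})a'\big)=\chi(h)\,\phi(a\otimes a').$$

By the two steps, $\mathcal A_{BA}\phi=W\phi$ is a nonzero finite-dimensional module. This proves Theorem C. ∎

**Example 5.3.** Let $\operatorname{char}k=0$ and let $B=\Lambda$ with $t=0$. Let $A$ have basis $1,x,y,f$, with $x^2=xy=-yx=f$ and all other products of $x,y,f$ zero. Let $\nu_A$ be the coefficient of $f$.

Both algebras have dimension 4, $w=0$ and $\nu(1)=0$. So $\mathcal A_{BA}\ne0$. A comeasuring sends $x$ to an element $1\otimes a+x\otimes b+y\otimes c$, and $\nu_A(x^2)=1$ forces $bc-cb=1$. Taking traces shows that $\mathcal C_{BA}=0$.

## 6. Proof of Theorem D

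Reducing from a group-theoretic problem with a central sign is modelled on the undecidability of quantum graph isomorphism [A+], which rests on work of Slofstra. The construction below is direct.

Take as input a finitely presented group $\Gamma$ and a word $v$. It is undecidable whether $v\ne1$ (Novikov–Boone). It is also undecidable whether $v$ survives in some finite quotient (Slobodskoi; see [BW, §2]). Put
$$R=\mathbb Q[\Gamma*\langle y,z\rangle]\big/\big([[v,y],z]+1\big),$$
where $\langle y,z\rangle$ is free and brackets are group commutators.

**Lemma 6.1.** *We have $R\neq0$ if and only if $v\ne1$. The algebra $R$ has a nonzero finite-dimensional module if and only if $v$ survives in a finite quotient.*

*Proof.* The element $v$ acts nontrivially on every nonzero $R$-module. Finitely generated linear groups are residually finite (Malcev), so both conditions are necessary.

Conversely, suppose $v$ survives in a quotient $F$. In the wreath product $C_2\wr F$, let $y$ generate one base copy of $C_2$. Then $[v,y]$ has order 2. In the regular representation its two eigenspaces are isomorphic. Let $z$ interchange them. This gives a nonzero $R$-module, finite-dimensional if $F$ is finite. ∎

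**The complex.** Triangulate the presentation complex of $\Gamma*\langle y,z\rangle$ with one extra 2-cell attached along $[[v,y],z]$, and subdivide barycentrically. Colour the vertices $0,1,2$ by the dimension of the corresponding simplex, and orient the edges by $0\to1\to2\to0$. Every triangle becomes a directed cycle.

Fix a triangle $\tau_0$ in the interior of the extra cell. Put $\epsilon_{\tau_0}=-1$, and $\epsilon_\tau=1$ for all other triangles.

Removing the interior of $\tau_0$ leaves a complex with fundamental group $\Gamma*\langle y,z\rangle$. In it, $\partial\tau_0$ is conjugate to $[[v,y],z]^{\pm1}$. By the edge-path description of the fundamental group, an algebra map $R\to Q$ exists if and only if there are edge labels $g_{ij}=g_{ji}^{-1}\in Q^\times$ with
$$g_{ij}g_{jl}g_{li}=\epsilon_\tau\quad\text{for each directed triangle }\tau=(i,j,l).\tag{10}$$
Here and below, all three cyclic rotations of a directed triangle are included.

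**The algebras.** Choose integers $N_i\ge0$ so that the numbers $\kappa_i=2+\deg(i)+N_i$ are pairwise distinct. Let $A$ have the following basis:

- orthogonal idempotents $p_i$, indexed by the vertices, with sum 1;
- an element $x_{ij}\in p_iAp_j$ for each ordered pair of adjacent vertices;
- elements $f_i,z_{i,1},\dots,z_{i,N_i}\in p_iAp_i$.

The only nonzero products among the $x$'s, $z$'s and $f$'s are
$$x_{ij}x_{ji}=z_{i,r}^2=f_i,\qquad x_{ij}x_{jl}=\epsilon_\tau x_{il}\quad\text{for directed triangles }\tau=(i,j,l).$$
With either bracketing, their only nonzero triple products are $x_{ij}x_{jl}x_{li}=\epsilon_\tau f_i$. So $A$ is associative, and its radical $J$ satisfies $J^4=0$.

Let $\nu(f_i)=1$, and let $\nu$ vanish on the other basis elements. This makes $A$ a symmetric Frobenius algebra with $w=\sum_i\kappa_if_i$. Thus $w^2=0$, and the annihilator of $w$ is $J$. Define $B$ in the same way, with all signs $+1$.

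We claim that a comeasuring $\rho:A\to B\otimes Q$ exists exactly when (10) has a solution in $Q$.

Given a solution, send $x_{ij}\mapsto x_{ij}\otimes g_{ij}$, and send every other basis element $a$ to $a\otimes1$. This is an algebra map preserving $\nu$ and $e$, hence a comeasuring.

Conversely, a comeasuring $\rho$ is invertible and intertwines multiplication by $w$. It therefore induces an invertible matrix $p_j\mapsto\sum_ip_i\otimes\pi_{ij}$ modulo $J$. Multiplicativity and preservation of $\nu(w\,\cdot\,)$ give
$$\pi_{ij}\pi_{il}=\delta_{jl}\pi_{ij},\qquad\sum_i\kappa_i\pi_{ij}=\kappa_j.$$
So the matrix with $(j,i)$-entry $(\kappa_i/\kappa_j)\pi_{ij}$ is a left inverse of $(\pi_{ij})$, and hence also a right inverse. Thus $\sum_j(\kappa_i/\kappa_j)\pi_{ij}=1$. Multiplying by $\pi_{ij}$ and using that the $\kappa_i$ are distinct, we get $\pi_{ij}=\delta_{ij}$.

Since $f_i=\kappa_i^{-1}wp_i$, it follows that $\rho(f_i)=f_i\otimes1$. Since $x_{ij}=p_ix_{ij}p_j$, for each directed edge there is $g_{ij}\in Q$ with
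$$\rho(x_{ij})\equiv x_{ij}\otimes g_{ij}\pmod{J^2\otimes Q}.$$
Applying $\rho$ to the triple products and using $J^4=0$ gives (10). Every edge may be assumed to lie in a triangle, by adding the relator $aa^{-1}$ for each generator $a$. The cyclic rotations of (10) then show that each $g_{ij}$ is invertible. This proves the claim.

There are therefore algebra maps in both directions between $R$ and $\mathcal A_{BA}$. The construction is effective, so Lemma 6.1 proves the first two assertions of Theorem D.

**The Hopf property.** Add one constant to the Frobenius signature. Let $A'=A\oplus\mathbb Q\xi$, with the operations extended by zero and with constant $\xi$. Let $B'=B$, with constant $0$. Comeasurings preserve the constants and intertwine the projections $\mu(\eta\otimes\mathrm{id})$. Hence, over a nonzero algebra:

- all comeasurings $A'\to A'$ and $B'\to B'$ are invertible;
- there are no comeasurings $B'\to A'$;
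- the comeasurings $A'\to B'$ are those $A\to B$, extended by $\xi\mapsto0$, and none is invertible.

By Theorem A, $\mathcal C(\{A',B'\})$ is Hopf if and only if $\mathcal C_{BA}=0$, which is undecidable. ∎

## References

- [AGV] A. Agore, A. Gordienko, J. Vercruysse, *V-universal Hopf algebras (co)acting on Ω-algebras*, arXiv:2005.12954.
- [A+] A. Atserias, L. Mančinska, D. Roberson, R. Šámal, S. Severini, A. Varvitsiotis, *Quantum and non-signalling graph isomorphisms*, arXiv:1611.09837.
- [Ba] T. Banica, *Symmetries of a generic coaction*, Math. Ann. 314 (1999).
- [Bi1] J. Bichon, *Galois reconstruction of finite quantum groups*, arXiv:math/9906103.
- [Bi2] J. Bichon, *Corepresentation theory of universal cosovereign Hopf algebras*, arXiv:math/0211059.
- [Bi3] J. Bichon, *Hopf–Galois objects and cogroupoids*, arXiv:1006.3014.
- [Br] M. Brannan, *Reduced operator algebras of trace-preserving quantum automorphism groups*, Doc. Math. 18 (2013).
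- [BEHY] M. Brannan, F. Elzinga, S. Harris, M. Yamashita, *Crossed product equivalence of quantum automorphism groups*, arXiv:2202.04714.
- [BW] M. Bridson, H. Wilton, *The triviality problem for profinite completions*, Invent. Math. 202 (2015).
- [DV] A. De Rijdt, N. Vander Vennet, *Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries*, Ann. Inst. Fourier 60 (2010).
- [GV] P. Großkopf, J. Vercruysse, *The Hopf category of Frobenius algebras*, arXiv:2406.18499.
- [LR] R. Larson, D. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988).
- [M] C. Mrozinski, *Quantum automorphism groups and SO(3)-deformations*, arXiv:1303.7091.
- [PT] D. Presotto, L. de Thanhoffer de Völcsey, *Some generalizations of preprojective algebras and their properties*, arXiv:1412.6899.
- [Sk] S. Skryabin, *New results on the bijectivity of antipode of a Hopf algebra*, J. Algebra 306 (2006).
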